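\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\Sout}{S_{\mathrm{out}}}
\newcommand{\bet}{\mathsf{b}}

\title{About This Packed:\\ An Optimal Approximation Scheme for Congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The congestion of a set of segments is the largest ratio between their
total length inside a ball and the radius of that ball. We give a
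deterministic algorithm that $(1+\eps)$-approximates the congestion of $n$
segments in $\R^d$, for any fixed $d$, in $O(n\log n+n/\eps^{4d+12})$ time.
This improves the randomized $42$-approximation of Har-Peled and Zhou in
both quality and running time. It also proves their conjecture that simple
planar curves admit a near-linear time approximation scheme, and it does so
without assuming that the input is simple, planar, or a curve. The
dependence on $n$ is optimal: for $1+\eps\le\alpha\le n/8$, with $\eps$
fixed, we show that computing an $\alpha$-approximation has complexity
$\Theta(n\log(n/\alpha))$ in the algebraic computation tree model.
\end{abstract}

\section{Introduction}

Driemel, Har-Peled and Wenk \cite{DHW12} call a curve \emph{$c$-packed} if
no ball of radius $r$ contains more than $cr$ of its length. The least such
$c$ is the \emph{congestion} of the curve. They showed that the Fr\'echet
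distance between curves of small congestion can be approximated in
near-linear time, and packedness has since become a standard model of
realistic input. To know whether a data set fits the model, one has to
compute its congestion. We determine how fast this can be done
approximately, for an arbitrary set of segments.

\paragraph{Balls or cubes.}
Some papers define congestion with Euclidean balls, and others with
axis-parallel cubes. The two values differ by a constant factor, which
matters when one aims at a $(1+\eps)$-approximation. All our results hold
for both definitions.

\paragraph{Previous work.}
For squares in the plane, Gudmundsson, van Kreveld and Staals \cite{GKS13}
compute the congestion exactly in $O(n^3)$ time. A general method of
Vigneron \cite{Vig14} yields a $(1+\eps)$-approximation in
$O((n/\eps)^{d+2}\log^{d+2}(n/\eps))$ time. Gudmundsson, Sha and Wong
\cite{GSW20} gave a $2$-approximation in $O(dn^2\log n)$ time, and a planar
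$(6+\eps)$-approximation in $O((n/\eps^3)^{4/3}\polylog(n/\eps))$ time.

Closest to our work is the randomized algorithm of Har-Peled and Zhou
\cite{HZ25}, whose main theorem gives a $42$-approximation for segments in
the plane in $O(n\log^3 n)$ time. (Their abstract states $O(n\log^2 n)$.)
They asked for a better constant, and conjectured that a
$(1+\eps)$-approximation is possible in near-linear time for planar curves
without self-intersections. A preprint of Aghamolaei et al.\ \cite{AKGM20}
states a planar $(4+\eps)$-approximation in
$O(n\log^2 n\log^2(1/\eps)+n/\eps)$ time. We know of no earlier subquadratic
algorithm with an approximation factor below $4$.

\paragraph{The challenge.}
The algorithms of \cite{GSW20,HZ25} list $O(n)$ candidate squares,
determined by the endpoints of the segments, and then estimate the
congestion of each. Both steps lose a constant factor. The size of the best
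ball may be dictated by the distance from an endpoint to the interior of a
segment, and there are quadratically many such distances. Moreover,
evaluating many small squares against many long segments resembles
Hopcroft's point--line incidence problem, which has an $\Omega(n^{4/3})$
lower bound in a restricted model \cite{Eri96}. This was regarded as an
obstacle to small approximation factors \cite{GSW20,HZ25}.

\paragraph{Our result.}
Let the dimension $d\ge2$ be fixed.
\begin{enumerate}[label=(\Roman*)]
\item A ball whose congestion is within a factor $1+\eps$ of the maximum can
be found deterministically in $O(n\log n+n/\eps^{4d+12})$ time. The segments
may carry positive weights. With randomization, the time drops to
$O(n\log n+n\eps^{-(d+3)}\polylog(1/\eps))$. See Theorem~\ref{thm:main}.
\item In the algebraic computation tree model, an $\alpha$-approximation
requires $\Omega(n\log(n/\alpha))$ operations. This is tight for all
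$1+\eps\le\alpha\le n/8$. See Theorem~\ref{thm:lower}.
\end{enumerate}
Thus, in this model, a $1.01$-approximation and a $42$-approximation have
the same asymptotic cost.

\paragraph{Sketch of algorithm.}
We use divide and conquer. A separator of some size $R$ divides the segments
into an inner and an outer part that barely overlap. The long segments near
the separator are relevant to both parts, and there may be many of them.
However, their total weight is bounded in terms of the congestion. We can
therefore replace them, once and for all, by a small weighted subset that
approximately preserves the congestion of \emph{every} ball.

After this replacement, a ball much smaller than $R$ sees only one of the
parts. A ball much larger than $R$ hardly notices the inner part. The
remaining balls have size roughly $R$ and lie near the separator, so a grid
search handles them. The recursion ends at instances of size
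$\eps^{-O(1)}$, where we can afford to try all endpoint--segment distances.

To reach $O(n\log n)$, we process an instance of size $m$ with error
$m^{-\gamma}$, for a small constant $\gamma$. This is coarse enough to take
linear amortized time, up to the cost of the replacements, and fine enough
for the errors to form a geometric series.

\paragraph{Relation to earlier techniques.}
Separating long segments from short ones, and sampling the long ones, are
central ideas of \cite{HZ25}, where the sample is used to count the segments
meeting a cell. Here it approximates their length in all balls at once.
Separators for packed inputs appear in \cite{DGRSW25,Har26}; ours is a
variant of the ring separators used in proximity search \cite{IM98}.
Enlarging a ball until it reaches an endpoint is from \cite{GSW20}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:parts}
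develops the subroutines, and Section~\ref{sec:near} combines them into a
near-linear time approximation scheme. Section~\ref{sec:opt} removes the
extra logarithms. The lower bound is in Section~\ref{sec:lower}, and open
problems are in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Constants may depend on $d$, and $\tO(\cdot)$ hides a factor polylogarithmic
in $1/\eps$ and in the size of the instance at hand. We work in the real RAM
with arithmetic, square roots and comparisons. The floor function is not
applied to real inputs.

\subsection{Standard tools}

A hyperplane \emph{crosses} a relatively open simplex if it meets the
simplex without containing it.

\begin{theorem}[Matou\v{s}ek \cite{Mat92}]\label{thm:partition}
Fix $D\ge2$ and $\xi>0$. Let $P$ be a set of $M$ points in $\R^D$, and let
$\sigma$ be an integer with $\max(2,M^{\xi})\le\sigma<M$. In $O(M\log M)$
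deterministic time one can partition $P$ into classes with sizes in
$[\sigma,2\sigma)$, each enclosed in a relatively open simplex, so that every
hyperplane crosses $O((M/\sigma)^{1-1/D})$ of these simplices.
\end{theorem}

\begin{theorem}[Vapnik and Chervonenkis \cite{VC71}]\label{thm:vc}
Fix $D$ and $j$, and let $\eta,\varphi\in(0,1/2)$. For any distribution on a
finite subset of $\R^D$, a sample of $O(\eta^{-2}\log\frac1{\eta\varphi})$
independent points has the following property with probability at least
$1-\varphi$. For every intersection of at most $j$ closed halfspaces, the
fraction of the sample inside it is within $\eta$ of its probability.
\end{theorem}

A set of nodes in a rooted tree is an \emph{antichain} if none of them is an
ancestor of another.

\begin{lemma}\label{lem:tree}
Suppose each node $v$ of a rooted tree has a size $m_v\ge0$, the root has
size $n$, and the children of each internal node $v$ have total size at most
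$(1+x_v)m_v$, where $x_v\ge0$. If the $x_v$ sum to at most $2/3$ along every
path from the root, then every antichain has total size at most $2n$.
\end{lemma}
\begin{proof}
Give $v$ the value $m_v/\prod_u(1+x_u)$, where $u$ ranges over the proper
ancestors of $v$. The values of the children of a node sum to at most its
own value, so an antichain has total value at most $n$. Every denominator is
at most $e^{2/3}<2$.
\end{proof}

\subsection{Congestion}

Throughout, $\|\cdot\|$ is either the Euclidean norm or the $L_\infty$ norm.
Distances, and the closed ball $B(p,r)$ of radius $r>0$, refer to this norm.
The length $\len(s)$ of a segment $s$ is always Euclidean. Writing $|x|$ for
the Euclidean norm, we have $\|x\|_\infty\le\|x\|\le|x|\le d\|x\|_\infty$.

\begin{definition}
Let $S$ be a finite set of segments of positive length, where $s\in S$ has
weight $w(s)>0$. The \emph{mass} of a region $X$ is
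$\mu_S(X)=\sum_{s\in S}w(s)\len(s\cap X)$. The \emph{congestion} of a ball
$B$ of radius $r$, and the congestion of $S$, are
\[
 c_S(B)=\mu_S(B)/r \qquad\text{and}\qquad c(S)=\sup_B c_S(B).
\]
A ball $B$ is \emph{$\eps$-good} for $S$ if $c_S(B)\ge(1-\eps)c(S)$.
\end{definition}

Unit weights give the usual definition. Since $c_S(B)$ can be evaluated in
$O(|S|)$ time, an $(\eps/2)$-good ball yields a $(1+\eps)$-approximation of
$c(S)$.

We choose one endpoint of every segment as its \emph{anchor}, and we sort the
anchors once along each axis. Every subproblem will be a \emph{reweighted
subset} of its parent, that is, a subset with possibly different positive
weights. It inherits the sorted lists in linear time, so we assume that they
are always available.

The next lemma is a weighted form of a well-known fact \cite{DHW12,HZ25}.

\begin{lemma}\label{lem:long}
The segments of $S$ that have length at least $\lambda$ and meet $B(o,\rho)$
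have total weight at most $c(S)(\rho+\lambda)/\lambda$.
\end{lemma}
\begin{proof}
Each of them has a subsegment of length $\lambda$ inside $B(o,\rho+\lambda)$.
This ball has mass at most $c(S)(\rho+\lambda)$.
\end{proof}

\begin{definition}
A \emph{split of $S$ with error $\zeta$} consists of two reweighted subsets
$S_1,S_2$ of $S$ and a ball $B_0$ such that
\begin{enumerate}[label=(\roman*)]
\item $c_{S_i}(B)\le c_S(B)+\zeta\, c(S)$ for $i=1,2$ and every ball $B$, and
\item $\max\{c(S_1),\,c(S_2),\,c_S(B_0)\}\ge(1-\zeta)\,c(S)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:combine}
Consider a split with error $\zeta$, and let $S_i$ be a part of larger
congestion. If $B_i$ is $\eps$-good for $S_i$, with $\eps\le1$, then $B_0$ or
$B_i$ is $(\eps+2\zeta)$-good for $S$.
\end{lemma}
\begin{proof}
If $B_0$ is not $\zeta$-good, then $c(S_i)\ge(1-\zeta)c(S)$ by (ii). By (i),
\[
 c_S(B_i)\ge(1-\eps)(1-\zeta)c(S)-\zeta\, c(S)\ge(1-\eps-2\zeta)c(S).\qedhere
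\]
\end{proof}

\section{The algorithm: Its ingredients}\label{sec:parts}

\subsection{Replacing many segments by a few}

\begin{lemma}\label{lem:sparse}
Let $L$ be a set of $k$ segments of total weight $W$, and let
$\eta,\varphi\in(0,1/2)$. In $O(k\log(k+1))$ time one can compute a
reweighted subset $L'$ of $L$ such that
\[
 |c_L(B)-c_{L'}(B)|\le\eta W\qquad\text{for every ball }B,
\]
in either of two ways:
\begin{enumerate}[label=(\Alph*)]
\item deterministically, with $|L'|=O(\eta^{-(2d+5)})$, or
\item with $|L'|=O(\eta^{-2}\log\frac1{\eta\varphi})$, where the inequality
holds with probability at least $1-\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Group the segments by the axis along which their extent is largest. Sizes,
errors and failure probabilities add over the $d$ groups, so it suffices to
treat one group, say that of the first axis. Write a segment as
\[
 s=\{(t,u+tv): t_0\le t\le t_1\},\qquad u,v\in\R^{d-1},\quad\|v\|_\infty\le1.
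\]
Let $\omega(s)=w(s)\sqrt{1+|v|^2}$, so that $\omega(L)\le\sqrt d\,W$. Consider
a ball $B=B(p,r)$ with $p=(p_1,p')$. Let $L(B,t)$ be the set of segments that
have a point in $B$ with first coordinate $t$. Then
\[
 \mu_L(B)=\int_{p_1-r}^{p_1+r}\omega\bigl(L(B,t)\bigr)\,dt .
\]
It therefore suffices to find weights $\omega'$, supported on few segments,
that agree with $\omega$ on every set $L(B,t)$ up to an additive error of
$\eta\,\omega(L)/(2\sqrt d)$. The new weight of $s$ is then
$\omega'(s)/\sqrt{1+|v|^2}$.

Map $s$ to the point $(t_0,t_1,u,v,|u|^2,u\cdot v,|v|^2)\in\R^{2d+3}$. For
$|t-p_1|\le r$, we have $s\in L(B,t)$ exactly when $t_0\le t\le t_1$ and
\[
 \|u+tv-p'\|_\infty\le r\ \ \text{(for cubes)},\qquad
 |u+tv-p'|^2\le r^2-(t-p_1)^2\ \ \text{(for Euclidean balls)}.
\]
In both cases, $L(B,t)$ is cut out by at most $2d$ closed halfspaces of
$\R^{2d+3}$.

For (B), keep $L$ if it is already small enough. Otherwise, sample segments
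with probability proportional to $\omega$, share $\omega(L)$ equally among
the samples, and apply Theorem~\ref{thm:vc}.

For (A), let $D=2d+4$ and let $C$ be a large constant. If
$k\le(C/\eta)^{D+1}$, keep $L$. Otherwise, replace each $s$ by
$\lceil k\,\omega(s)/\omega(L)\rceil$ copies that share $\omega(s)$ equally.
There are $M\in[k,2k]$ copies, each of weight at most $\omega(L)/k$. Append a
serial number to the point of each copy, to get $M$ distinct points in
$\R^D$. Apply Theorem~\ref{thm:partition} with
$\sigma=\lceil M(\eta/C)^D\rceil\ge M^{1/(D+1)}$. From each of the at most
$(C/\eta)^D$ classes, keep one copy and give it the weight of its class.

If none of the hyperplanes defining $L(B,t)$ crosses the simplex of a class,
then the class is entirely inside or entirely outside $L(B,t)$, and it causes
no error. The other classes contain
$O(\sigma(M/\sigma)^{1-1/D})=O(M\eta/C)$ copies. Their weight is
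$O(\eta\,\omega(L)/C)$, which is small enough for large $C$.
\end{proof}

\subsection{Searching inside a window}

\begin{lemma}\label{lem:window}
Let $S$ be a set of $m$ segments, and consider a \emph{window} $B(o,Kh)$,
where $h>0$ and $K\ge2$ is an integer. Suppose that $k$ of the segments
meeting the window have length at least $h$. In $O(m+kK+K^{d+1}\log K)$ time
one can compute a ball $B_0$ such that, for every ball $B$ of radius $r$
contained in the window,
\[
 c_S(B_0)\ge(1-6dh/r)\,c_S(B).
\]
\end{lemma}
\begin{proof}
We move the mass in the window to the lattice $o+h\mathbb Z^d$. If a segment
meets the window and is shorter than $h$, move all its mass to a corner of
the lattice cell containing its anchor. These cells are found in $O(m+K)$
time by merging the sorted lists with the lattice coordinates. Each of the
$k$ longer segments is clipped to the window and cut at the cell boundaries
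into $O(K)$ pieces, and the mass of each piece moves to a corner of its cell.

Let $\nu$ be the resulting measure, stored in an array of size $O(K^d)$. No
mass has moved farther than $\kappa=2dh$. Hence
\begin{align}
 \nu(B(p,r))&\le\mu_S(B(p,r+\kappa))&&\text{for every ball }B(p,r),\label{eq:snap1}\\
 \mu_S(B(p,r))&\le\nu(B(p,r+\kappa))&&\text{if $B(p,r)$ lies in the window.}\label{eq:snap2}
\end{align}

A \emph{candidate} is a ball $B(p',r')$, where $p'$ is a lattice point within
distance $(K+d)h$ of $o$, and $r'\in\{h,2h,\dots,(K+3d+1)h\}$. Its
\emph{score} is $\nu(B(p',r'))/(r'+\kappa)$. For a fixed $r'$, the numerators
form the convolution of $\nu$ with the indicator function of a ball. The fast
Fourier transform computes it in $O(K^d\log K)$ time.

Take a candidate of maximum score, and return $B_0=B(p',r'+\kappa)$. By
\eqref{eq:snap1}, $c_S(B_0)$ is at least that score. On the other hand, if
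$B=B(p,r)$ lies in the window, then $B(p,r+\kappa)$ is contained in a
candidate of radius at most $r+(3d+1)h$. By \eqref{eq:snap2}, this candidate
has score at least $\mu_S(B)/(r+6dh)\ge(1-6dh/r)c_S(B)$.
\end{proof}

\subsection{A slow algorithm for small instances}

For an endpoint $q$ of a segment of $S$, let $\rho_q>0$ be the distance from
$q$ to the nearest endpoint different from $q$. Let $\Lambda_q$ consist of
$\rho_q$ and all the positive distances from $q$ to segments of $S$.

\begin{lemma}\label{lem:scales}
Let $\eps\in(0,1)$, and let $B$ be a ball with $c_S(B)>0$. There are an
endpoint $q$, a value $\lambda\in\Lambda_q$, and a ball $B'\ni q$ with radius
in $[\lambda/2,\,2\lambda/\eps]$, such that $c_S(B')\ge c_S(B)/(1+\eps)$.
\end{lemma}
\begin{proof}
Let $B=B(p,r)$. First suppose that $B$ contains no endpoint. Let
$B^+=B(p,\tau r)$, with $\tau>1$, be the smallest concentric ball containing
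one. Consider a segment $s$ with $s\cap B=[y,z]$, and put $e=(z-y)/2$, so that
$\|e\|\le r$. The segment from $y-(\tau-1)e$ to $z+(\tau-1)e$ has length
$\tau\len(s\cap B)$. Its relative interior lies in the interior of $B^+$,
where there are no endpoints, so it is contained in $s$. Thus
$c_S(B^+)\ge c_S(B)$, and we may assume that $B$ contains an endpoint $q$.

Let $\lambda\le2r$ be the largest distance from $q$ to a segment meeting $B$.
For $\tau>0$, write $f(y)=q+\tau(y-q)$. There are three cases.

If $\lambda>0$ and $r\le\lambda/\eps$, take $B'=B$.

If $\lambda>0$ and $r>\lambda/\eps$, let $\tau=\lambda/(\eps r)<1$ and
$B'=B(f(p),\tau r+\lambda)$. This ball contains $q$ and has radius
$\lambda/\eps+\lambda$. A segment $s$ meeting $B$ has a point $x$ with
$\|x-q\|\le\lambda$. The map
\[
 y\mapsto x+\tau(y-x)=f(y)+(1-\tau)(x-q)
\]
sends $s$ into $s$, and it sends $B$ into $B'$. Hence
$\len(s\cap B')\ge\tau\len(s\cap B)$, and
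$c_S(B')\ge\tau\mu_S(B)/(\tau r+\lambda)=c_S(B)/(1+\eps)$.

If $\lambda=0$, then every segment meeting $B$ contains $q$. Let
$\tau=\rho_q/(2r)$ and $B'=f(B)$, so that $q\in B'\subseteq B(q,\rho_q)$. For
$y\in s\cap B$ with $y\ne q$, the segment $s$ follows the ray from $q$
through $y$ for a distance of at least $\rho_q$. So $f(y)\in s\cap B'$. It
follows that $c_S(B')\ge c_S(B)$, and the claim holds with the value
$\rho_q\in\Lambda_q$.
\end{proof}

\begin{lemma}\label{lem:slow}
For a set of $m$ segments, an $\eps$-good ball can be computed
deterministically in $\tO(m^3/\eps+m^2/\eps^{d+1})$ time.
\end{lemma}
\begin{proof}
Consider every endpoint $q$, every $\lambda\in\Lambda_q$, and every
$\rho=2^{j}\lambda/2\le2\lambda/\eps$ with $j\ge0$ an integer. Apply
Lemma~\ref{lem:window} with center $q$, $h=\eps\rho$ and
$K=\lceil4/\eps\rceil$. Evaluate the $O(m^2\log(2/\eps))$ resulting balls,
and return the best. A ball that contains $q$ and has radius in
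$[\rho,2\rho]$ lies in this window. By Lemma~\ref{lem:scales}, the output has
congestion at least $c(S)(1-6d\eps)/(1+\eps)\ge(1-7d\eps)c(S)$. Now rescale
$\eps$.
\end{proof}

\subsection{Cutting an instance in two}

\begin{lemma}\label{lem:sep}
Let $S$ be a set of $m$ segments, and let $\theta\le1/16$ be a power of two.
In $O(m+\log(1/\theta))$ time one can compute a point $o$, a number $R>0$,
and sets $\Sin,\Sout$ with union $S$, such that:
\begin{enumerate}[label=(\alph*)]
\item $|\Sin\cap\Sout|\le16\theta m$ and $|\Sout|\le3m/4$, and at most
$(1-\frac1{4d})m$ segments of $\Sin$ are shorter than $R$.
\item The anchors of $\Sin$ lie in $B(o,dR)$.
\item Every anchor of $S\setminus\Sout$ is at distance more than $4\theta R$
from every anchor of $S\setminus\Sin$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j=\lceil m/(4d)\rceil$. On each axis, take the interval between the
$j$th smallest and the $j$th largest coordinate of an anchor. The product $Q$
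of these intervals contains at least $m-2d(j-1)\ge m/2$ anchors, counted with
multiplicity.

If $Q$ is not a point, let $R$ be its longest side. Bisect that side, and let
$Q'$ be a closed half of $Q$ that contains at least $m/4$ anchors. At least
$j$ anchors then have $L_\infty$ distance at least $R/2$ from $Q'$. If $Q$ is
a point, let $Q'=Q$, and let $R$ be the length of the shortest segment. In
both cases, let $o$ be the center of $Q'$, and let $g(s)$ be the $L_\infty$
distance from the anchor of $s$ to $Q'$.

Starting with $[R/4,R/2)$, halve the current interval $\log_2\frac1{16\theta}$
times, always keeping a half that contains fewer of the values $g(s)$. This
takes $O(m+\log(1/\theta))$ time. It ends with an interval $[t,t+4\theta R)$
that contains at most $16\theta m$ values. Set
\[
 \Sin=\{s: g(s)<t+4\theta R\}\qquad\text{and}\qquad\Sout=\{s: g(s)\ge t\}.
\]
The segments anchored in $Q'$ are not in $\Sout$. Either $j$ segments are
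missing from $\Sin$, or no segment is shorter than $R$. This proves (a). The
anchors of $\Sin$ are within $L_\infty$ distance $R$ of $o$, which proves
(b). Finally, (c) holds because the distance to $Q'$ is $1$-Lipschitz.
\end{proof}

Fix the output of Lemma~\ref{lem:sep} and a number $\delta\in(0,1)$. Let
$L\subseteq S$ be any set that includes all the segments of length at least
$\theta R$ meeting $B(o,3dR)$. Let $L'$ be a reweighted subset of $L$, and
define
\begin{equation}\label{eq:parts}
 T=(S\setminus L)\cup L',\qquad
 S_1=(\Sin\setminus L)\cup L',\qquad
 S_2=(\Sout\setminus L)\cup L'.
\end{equation}
We call $L'$ \emph{accurate} if $|c_L(B)-c_{L'}(B)|\le\delta\,c(S)$ for every
ball $B$. We call a ball \emph{intermediate} if it meets $B(o,2dR)$ and its
radius is in $[\theta R,R/\delta]$.

\begin{lemma}\label{lem:cut}
In this setting, the following hold.
\begin{enumerate}[label=(\Alph*)]
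\item $|S_i|\le(1-\frac1{4d})m+|L'|$ for $i=1,2$, and
$|S_1|+|S_2|\le(1+16\theta)m-|L|+2|L'|$.
\item Suppose that $L'$ is accurate, and that a ball $B_0$ satisfies
$c_S(B_0)\ge c_S(B)-7d\delta\,c(S)$ for every intermediate ball $B$. Then
$(S_1,S_2,B_0)$ is a split of $S$ with error $7d\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sep}(b) and the choice of $L$, every segment of
$\Sin\setminus L$ is shorter than $\theta R$, and so lies in $B(o,2dR)$. Part
(A) now follows from Lemma~\ref{lem:sep}(a).

For (B), write $c=c(S)$. Accuracy gives $|c_T(B)-c_S(B)|\le\delta c$ for all
balls $B$. As $S_i\subseteq T$, condition (i) of a split holds. For condition
(ii), it suffices to show that every ball $B=B(p,r)$ that is not intermediate
satisfies
\begin{equation}\label{eq:goal}
 \max\{c_{S_1}(B),c_{S_2}(B)\}\ge c_T(B)-2d\delta c.
\end{equation}
Let $N=T\setminus S_2=S\setminus(\Sout\cup L)$. This is a subset of
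$\Sin\setminus L$. If $B$ meets no segment of $N$, then $c_{S_2}(B)=c_T(B)$.
So assume that $B$ meets some $s'\in N$. Then $B$ meets $B(o,2dR)$, and
hence $r>R/\delta$ or $r<\theta R$.

If $r>R/\delta$, then $\mu_N(B)\le\mu_S(B(o,2dR))\le2dRc\le2d\delta c\,r$.
Thus $S_2$ satisfies \eqref{eq:goal}.

If $r<\theta R$, then $B\subseteq B(o,3dR)$. Any $s\in S\setminus L$ that
meets $B$ is therefore shorter than $\theta R$. The anchors of $s$ and $s'$
are at distance less than $\theta R+2\theta R+\theta R$. Since
$s'\notin\Sout$, Lemma~\ref{lem:sep}(c) gives $s\in\Sin$. Hence
$c_{S_1}(B)=c_T(B)$.
\end{proof}

\section{Approximating the congestion in near-linear time}\label{sec:near}

\subsection{The algorithm}

We are given $n$ segments and $\eps\in(0,1/2)$. Let $\beta=1-\frac1{8d}$ and
$H=\lceil\log_{1/\beta}(2n)\rceil$. Let $\theta$ be the largest power of two
not exceeding $1/(16dH)$, and put
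\[
 \delta=\frac{\eps}{28dH},\qquad
 \eta=\frac{\theta\delta}{4d},\qquad
 \varphi=\frac{\eps}{2nH}.
\]
Choose one of the two versions of Lemma~\ref{lem:sparse}, let $k_0\ge1$ be
its bound on $|L'|$, and set $m_0=k_0/\theta$. Thus
$m_0=\tO(\eps^{-(2d+5)})$ in the deterministic version, and
$m_0=\tO(\eps^{-2})$ in the randomized one.

Consider a subproblem $S$ of size $m$. If $m\le m_0$, return an
$(\eps/2)$-good ball using Lemma~\ref{lem:slow} (any ball will do if $m=0$).
Otherwise, proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:sep}. Let $L$ be the set of segments of length at
least $\theta R$ that meet $B(o,3dR)$. Compute $L'$ by
Lemma~\ref{lem:sparse}, and define $S_1,S_2$ by \eqref{eq:parts}.
\item For every $\rho=2^j\theta R\le R/\delta$ with $j\ge0$ an integer, cover
$B(o,2dR+2\rho)$ by $O((1+R/\rho)^d)$ balls of radius $\rho$. At the center
of each, apply Lemma~\ref{lem:window} to $S$, with $h=\delta\rho$ and
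$K=\lceil3/\delta\rceil$. Let $B_0$ be the most congested of the balls found.
\item Recurse on $S_1$ and $S_2$, obtaining balls $B_1$ and $B_2$. Return the
one of $B_0,B_1,B_2$ that maximizes $c_S$.
\end{enumerate}

\subsection{Analysis}

\paragraph{The recursion tree.}
At an internal node, $|L'|\le k_0<\theta m$. By Lemma~\ref{lem:cut}(A), we
have $|S_i|\le\beta m$ and $|S_1|+|S_2|\le(1+18\theta)m$. So a path from the
root has at most $H$ internal nodes. As $18\theta H<2/3$,
Lemma~\ref{lem:tree} shows that each level has total size at most $2n$, and
so does the set of leaves.

\paragraph{Running time.}
Step 2 examines $O(\theta^{-d}+\log\frac1{\theta\delta})=\tO(1)$ windows. An
internal node therefore takes $\tO(m/\eps+1/\eps^{d+1})$ time, and all the
internal nodes together take $\tO(n/\eps^{d+1})$ time. By
Lemma~\ref{lem:slow}, the leaves take
\begin{equation}\label{eq:leaves}
 \tO\bigl(n\,m_0^2/\eps+n\,m_0/\eps^{d+1}\bigr)
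\end{equation}
time in total.

\paragraph{The result.}

\begin{lemma}\label{lem:near}
For a set of $n$ segments and $\eps\in(0,1/2)$, an $\eps$-good ball can be
computed deterministically in $\tO(n/\eps^{4d+11})$ time. With probability at
least $1-\eps$, one can be computed in $\tO(n/\eps^{d+3})$ time.
\end{lemma}
\begin{proof}
The time bounds follow by substituting $m_0$ in \eqref{eq:leaves} and using
$d\ge2$. There are at most $2nH$ internal nodes, so in the randomized version
all calls to Lemma~\ref{lem:sparse} succeed with probability at least
$1-\eps$. Assume that they do.

Consider an internal node. By Lemma~\ref{lem:long}, $L$ has weight at most
$4d\,c(S)/\theta$, so $L'$ is accurate. An intermediate ball $B$ has radius
in $[\rho,2\rho)$ for one of the values $\rho$ of Step 2. Its center lies in
one of the covering balls, so $B$ lies in the corresponding window. Hence
$c_S(B_0)\ge(1-6d\delta)c_S(B)$. By Lemma~\ref{lem:cut}(B), the node computes
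a split with error $7d\delta$. Applying Lemma~\ref{lem:combine} inductively,
the total error is at most $\eps/2+H\cdot14d\delta=\eps$.
\end{proof}

\section{Approximating the congestion in optimal time}\label{sec:opt}

We now reduce the problem, in $O(n\log n)$ time, to instances of size
$\eps^{-O(1)}$. On such instances, the logarithms hidden in
Lemma~\ref{lem:near} no longer depend on $n$. Let $\gamma=1/(8d+23)$, and
recall that $\beta=1-\frac1{8d}$.

\begin{lemma}\label{lem:fast}
There are constants $C$ and $m_1$ with the following property. Given a set
$S$ of $m\ge m_1$ segments, one can deterministically compute a split
$(S_1,S_2,B_0)$ with error $Cm^{-\gamma}$ in $O(m+k\log m)$ time, where
$k\ge0$ and
\[
 |S_1|,|S_2|\le\beta m,\qquad |S_1|+|S_2|\le m-k+Cm^{1-\gamma}.
\]
\end{lemma}
\begin{proof}
Let $\theta=\delta$ be the power of two in $[m^{-\gamma},2m^{-\gamma})$, so
that $\delta^{-(8d+23)}\le m$. We take $m_1$ large enough that
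$\delta\le1/(16d)$. Apply Lemma~\ref{lem:sep}, and let $Z=B(o,3R/\delta)$.
This ball contains $B(o,3dR)$ and every intermediate ball.

Let $L$ be the set of segments of length at least $\delta^2R$ that meet $Z$,
and let $k=|L|$. By Lemma~\ref{lem:long}, $L$ has weight at most
$4c(S)/\delta^3$. Lemma~\ref{lem:sparse}(A), with $\eta=\delta^4/4$, thus
gives an accurate $L'$ in $O(k\log m)$ time. Its size is
\[
 |L'|=O(\delta^{-(8d+20)})=O(\delta^3m).
\]
Define $T,S_1,S_2$ by \eqref{eq:parts}. The size bounds follow from
Lemma~\ref{lem:cut}(A) when $C$ and $m_1$ are large.

Compute $B_0$ by applying Lemma~\ref{lem:window} to $T$, with window $Z$,
$h=\delta^2R$ and $K=3/\delta^3$. All the segments of $T$ that meet $Z$ and
have length at least $h$ belong to $L'$. So this takes
\[
 O\bigl(m+|L'|/\delta^3+\delta^{-3(d+1)}\log(1/\delta)\bigr)=O(m)
\]
time. An intermediate ball $B$ has radius at least $h/\delta$, and hence
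$c_T(B_0)\ge(1-6d\delta)c_T(B)$. Using accuracy twice, we get
\[
 c_S(B_0)\ge c_S(B)-(6d+2)\delta\,c(S)\ge c_S(B)-7d\delta\,c(S).
\]
By Lemma~\ref{lem:cut}(B), we have a split with error
$7d\delta\le14d\,m^{-\gamma}$.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Let $S$ be a set of $n$ positively weighted segments in $\R^d$,
and let $\eps\in(0,1/2)$. For both Euclidean balls and axis-parallel cubes,
one can compute a ball $B$ with $c_S(B)\ge(1-\eps)c(S)$
\begin{enumerate}[label=(\Alph*)]
\item deterministically, in $O(n\log n+n/\eps^{4d+12})$ time, or
\item with probability at least $1-\eps$, in
$O(n\log n+n\eps^{-(d+3)}\polylog(1/\eps))$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $m_2=O(\eps^{-1/\gamma})$ such that $m_2\ge m_1$ and
$Cm_2^{-\gamma}/(1-\beta^\gamma)\le\eps/4$. Split the input recursively using
Lemma~\ref{lem:fast}, as long as the subproblem has more than $m_2$ segments.
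At a leaf, compute an $(\eps/2)$-good ball using Lemma~\ref{lem:near}. At an
internal node, return the best of the three balls, as before. Write $m_v$
for the size of node $v$, and $k_v$ for its value of $k$.

Sizes shrink by a factor of $\beta$ or better at every step. So the internal
nodes on any path from the root satisfy
\begin{equation}\label{eq:path}
 \sum_v Cm_v^{-\gamma}\le Cm_2^{-\gamma}\sum_{j\ge0}\beta^{\gamma j}\le\eps/4 .
\end{equation}
By Lemma~\ref{lem:combine}, the output has error at most
$\eps/2+2\cdot\eps/4=\eps$. This argument uses the answer of only one leaf,
the one reached by always moving to the part of larger congestion. The tree
is built deterministically, so the randomized version fails with probability
at most $\eps$.

We turn to the running time. By \eqref{eq:path} and Lemma~\ref{lem:tree},
every antichain has total size at most $2n$. For $j\ge0$, the internal nodes
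with $m_v\in(m_2\beta^{-j},m_2\beta^{-j-1}]$ form an antichain, and only
$O(\log n)$ of these antichains are nonempty. Summing over the internal
nodes, we obtain
\[
 \sum_v m_v=O(n\log n)\qquad\text{and}\qquad
 \sum_v m_v^{1-\gamma}\le2n\sum_{j\ge0}(m_2\beta^{-j})^{-\gamma}=O(n).
\]
By Lemma~\ref{lem:fast}, $k_v$ is at most $m_v+Cm_v^{1-\gamma}$ minus the
total size of the children of $v$. These bounds telescope, giving
\[
 \sum_v k_v\le n+C\sum_v m_v^{1-\gamma}=O(n).
\]
Hence the initial sorting and all the internal nodes take
$O(n\log n+\sum_v(m_v+k_v\log n))=O(n\log n)$ time.

The leaves have total size at most $2n$, and each has size at most
$m_2=\eps^{-O(1)}$. By Lemma~\ref{lem:near}, they take
$O(n\eps^{-(4d+11)}\polylog(1/\eps))$ time in the deterministic version, and
$O(n\eps^{-(d+3)}\polylog(1/\eps))$ time in the randomized one.
\end{proof}

The failure probability in (B) can be reduced by repeating the algorithm and
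keeping the best ball.

\section{A matching lower bound}\label{sec:lower}

In an \emph{algebraic computation tree} \cite{Ben83}, each internal node
either applies one of $+,-,\times,/,\sqrt{\ }$ to inputs, constants or
earlier results, or branches on the sign of such a value. For fixed $n$ and
$\eps$, the algorithm of Theorem~\ref{thm:main}(A) unfolds into such a tree.
A tree computes an \emph{$\alpha$-approximation} if its output $z$ always
satisfies $c(S)/\alpha\le z\le c(S)$.

Deciding whether $k$ out of $n$ numbers are equal takes
$\Omega(n\log(n/k))$ operations; see \cite{BLY92} for linear trees and
\cite{Yao97} for algebraic ones. We need a gap version of this bound, since
an approximation algorithm only has to distinguish $k$ equal numbers from
numbers that are all far apart.

Let $\bet(X)$ be the sum of the Betti numbers of $X$. We use two standard
facts. First, if $V\subseteq\R^M$ is the common zero set of polynomials of
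degree at most $3$, then $\bet(V)\le3\cdot5^{M-1}\le 5^M$ \cite{Mil64}.
Second, for closed semialgebraic sets $X$ and $Y$, the Mayer--Vietoris
sequence gives $\bet(X)+\bet(Y)\le\bet(X\cup Y)+\bet(X\cap Y)$; see
\cite{BPR06}, where inequalities of this kind are used to count sign
conditions.

\begin{lemma}\label{lem:gap}
Let $2\le k\le n/2$. Suppose that an algebraic computation tree of depth
$\Delta$ accepts every $x\in\R^n$ whose coordinates pairwise differ by more
than $1$, and rejects every $x$ with $k$ equal coordinates. Then
$75^{\Delta}\ge(n/(2k))^{n/2}/10^n$.
\end{lemma}
\begin{proof}
Let $N=\lfloor n/(2k)\rfloor\ge1$ and $G=2n+2$. The \emph{marks}
$G,2G,\dots,NG$ cut the real line into closed intervals $J_0,\dots,J_N$. A
\emph{cell} is a product $J_{\sigma_1}\times\dots\times J_{\sigma_n}$. Each of
the $(N+1)^n$ cells contains an accepted input, namely $x_i=\sigma_iG+2i$. A
\emph{flat} is obtained by fixing some of the coordinates, possibly none, to
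marks. A flat that fixes more than $n/2\ge kN$ coordinates fixes $k$ of them
to the same mark, and so contains no accepted input. There are at most
$2^nN^{n/2}$ other flats.

Fix an accepting leaf. As in \cite{Ben83}, the inputs reaching it are the
projection of a set $V\subseteq\R^{n+2\Delta}$ defined by equations of degree
at most $3$. Indeed, each node on the path needs at most two new variables
$y,z$. Sums, differences and products are encoded directly. The operation
$z=u/v$ becomes $zv=u$ and $vy=1$, and $z=\sqrt u$ becomes $z^2=u$ and
$z=y^2$. A sign test becomes $u=0$ or $uy^2=\pm1$. We regard cells and flats
as constraints on the first $n$ coordinates of $\R^{n+2\Delta}$.

For every closed semialgebraic set $X$ and every $i\le n$, we have
\begin{equation}\label{eq:mv}
 \sum_{j=0}^N\bet(X\cap\{x_i\in J_j\})\le\bet(X)+\sum_{j=1}^N\bet(X\cap\{x_i=jG\}).
\end{equation}
This is the Mayer--Vietoris inequality for the union of the pieces with even
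$j$ and the union of the pieces with odd $j$. Applying \eqref{eq:mv} for
$i=1,\dots,n$ in turn yields
\[
 \sum_{\text{cells }E}\bet(V\cap E)\le\sum_{\text{flats }F}\bet(V\cap F)
 \le2^nN^{n/2}\cdot5^{n+2\Delta}.
\]
The left side is at least the number of cells that contain an input reaching
the leaf. There are at most $3^\Delta$ leaves, so
$(N+1)^n\le10^nN^{n/2}\,75^\Delta$. The claim follows, as $N+1>n/(2k)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\le\alpha\le n/8$. Every algebraic computation tree that computes an
$\alpha$-approximation of the congestion of $n$ segments has depth
$\Omega(n\log(n/\alpha))$. This holds even for disjoint, horizontal,
unweighted unit segments in the plane. Conversely, for fixed $d$ and
$\eps>0$, and any $\alpha\in[1+\eps,n/8]$, an $\alpha$-approximation can be
computed deterministically in $O(n\log(n/\alpha))$ time.
\end{theorem}
\begin{proof}
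Let $k=\lfloor2\alpha\rfloor+1$, so that $2\alpha<k\le3\alpha\le3n/8$. For
$x\in\R^n$, let $S(x)$ consist of the segments
$[x_i,x_i+1]\times\{\frac i{2n}\}$.

If the $x_i$ pairwise differ by more than $1$, the segments have disjoint
projections on the horizontal axis. Then $c(S(x))\le2$, and the output is at
most $2$. If $k$ of the $x_i$ equal $a$, then the ball of radius $1/2$
centered at $(a+\frac12,\frac14)$ contains at least half of each of these $k$
segments. Then $c(S(x))\ge k>2\alpha$, and the output exceeds $2$.

A tree of depth $\Delta$ thus yields a tree of depth $\Delta+O(n)$ as in
Lemma~\ref{lem:gap}. Therefore $\Delta\ge c_1n\log(n/\alpha)-c_2n$ for some
constants $c_1,c_2>0$. In addition, $\Delta=\Omega(n)$. Indeed, on an input
of the first kind, fewer than $k$ segments can remain unread, since otherwise
we could align $k$ of them without changing the output. The two bounds
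together give $\Delta=\Omega(n\log(n/\alpha))$.

For the upper bound, Theorem~\ref{thm:main} covers $\alpha<4$. Otherwise,
divide $S$ into $g=\lfloor\alpha/2\rfloor$ groups of size $O(n/\alpha)$.
Compute a $2$-approximation for each group, and return the largest value $z$.
This takes $O(n\log(n/\alpha))$ time. Since congestion is monotone and
subadditive, $z\le c(S)\le2gz\le\alpha z$.
\end{proof}

\begin{remark}
For weighted segments, Hopcroft's problem does constrain the dependence on
$\eps$. The following reduction adapts one sketched in \cite{HZ25}. Take $k$
distinct points and $k$ lines in the plane, with integer coordinates and
coefficients of absolute value at most $U$. Clip the lines to a large box,
and give them weight $1$. Replace each point by a segment centered at it, of
weight $2k$ and length $2\rho$, where $\rho=1/(16kU)$.

If some point lies on a line, the disk of radius $\rho$ around it has
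congestion at least $4k+2$. Suppose there is no incidence. A disk that meets
only lines, or only one heavy segment, has congestion at most $4k$. Any other
nonempty disk has radius at least $1/(8U)$, so its congestion is at most
$2k+2k^2\cdot2\rho\cdot8U=4k$. A $(1+\frac1{4k})$-approximation therefore
detects incidences. Consequently, a running time of $n^{1+o(1)}\eps^{-a}$
with $a<1/3$ would solve these instances of Hopcroft's problem polynomially
faster than $k^{4/3}$.
\end{remark}

\section{Conclusions}\label{sec:concl}

In any fixed dimension, the congestion of $n$ segments can be approximated to
any fixed precision in $O(n\log n)$ deterministic time. No algebraic
computation tree achieves any constant factor asymptotically faster.

The lower bound concerns deterministic algorithms without the floor function,
and its hard instances are disconnected. We do not know whether linear time
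is possible for the edges of a polygonal curve, or with randomization and
hashing.

The exponents of $1/\eps$ are unlikely to be tight, and finding the right
ones remains open, even in the plane. The constants in
Section~\ref{sec:opt} are also very large. For an implementation, the
randomized algorithm of Section~\ref{sec:near} is the more natural starting
point, as it uses only selection, sampling and convolution.

\end{document}
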